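\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assume}{Assumption}
\newtheorem{mech}{Mechanism}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\CIR}{\mathrm{CIR}}
\newcommand{\IR}{\mathrm{IR}}

\title{Mechanisms for an Informed No-Regret Agent:\\ Beyond Informational Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal repeatedly chooses a policy, an agent responds, and payoffs depend on a state that follows no known law. Camara, Hartline and Johnsen (2020) showed that a bound on the agent's \emph{counterfactual internal regret} (CIR) can stand in for a common prior. For an agent with private information, their bound on the principal's regret does not vanish. We show that it can be made to vanish. In contract design and in monotone persuasion, a mechanism that sees only its own payoffs has regret $O(\sqrt{K(\epsilon+1/T)})$ against $K$ fixed policies whenever the agent's CIR is at most $\epsilon$, however well informed she is. For linear contracts, the regret is $O((\epsilon+1/T)^{1/3})$ for every $K$. For contracts and long horizons, both rates are optimal up to a constant factor. For general stage games, we determine the best limiting regret that one mechanism can guarantee against all benchmarks. It is due to ties alone. Our mechanisms react to the agent's behavior, which is unavoidable. A variant retains the earlier payoff guarantee against an agent who tries to exploit this.
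\end{abstract}

\section{Introduction}

A designer of incentives often knows less than the people he designs for. A contractor can judge whether a project will succeed, and a regulator has sources other than the firm it regulates. Bayesian mechanism design accommodates this by assuming that the designer knows the distribution of the state and of the agent's signal. In practice he may know neither.

Camara, Hartline and Johnsen \cite{CHJ}, henceforth CHJ, replace this knowledge with repeated interaction. The states form an arbitrary sequence, and the agent is assumed to have low counterfactual internal regret. The principal compares his payoff with what a fixed policy would have earned, given how the agent would have responded to it. Under restrictions on the stage game, CHJ obtain vanishing regret if the principal has an oracle for the agent's information (their theorem 1) or if the agent is uninformed (their theorem 2). Their most general result (their theorem 3) allows private information. Its bound contains a \emph{cost of informational robustness} $\nabla$, which does not shrink with time. CHJ suggest that this bound is not tight, and they also ask about bandit feedback.

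This paper removes the cost of informational robustness under the same behavioral assumption, using bandit feedback only.

\paragraph{Running Example.}
We borrow the persuasion example that CHJ adapt from \cite{KG}. A company designs a trial for a drug of high or low quality. It wants approval, while the regulator wants to approve exactly the good drugs. Suppose one drug in three is good. Against a regulator with no other information, the best trial wins approval two thirds of the time. Against one who already knows the quality, every trial wins it one third of the time. Hence $\nabla$ is at least $1/3$ at this distribution. Our mechanism has vanishing regret against both regulators and against everyone in between, even if their information changes over time.

\paragraph{Learning from the Agent.}
It is natural to try each policy now and then, and to run a bandit algorithm on the results. However, a trial of policy $p$ does not reveal what the agent would have done had $p$ been used all along. Low CIR links the two, because the actual and the counterfactual response must both be nearly optimal for the same conditional distribution of states. If the principal adds a small \emph{concession} to $p$ to break ties, the trials pay nearly as much in total as $p$ would have paid in those periods.

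Two difficulties remain. First, only a signed total is controlled. The agent may overdeliver while a policy is likely and underdeliver while it is rare, which ruins an importance-weighted estimate. We prevent this by letting each policy reveal the probability $z$ with which it was drawn. The total is then controlled separately for each importance weight. Second, a mistake by the agent enters the estimate with weight $1/z$. We therefore make the concession proportional to $z^{-1/2}$, so that mistakes are expensive for her where they matter most to the principal. The remaining distortion is of order $z^{-1/2}$, and a bonus of that size cancels it at no logarithmic cost.

\paragraph{Main Results.}
Let $\epsilon$ bound the agent's CIR, let $T$ be the horizon, and let $K$ be the number of benchmark policies. Theorem \ref{T1} covers games in which ties can be broken by a concession. These include contract design and monotone persuasion. The principal's regret is at most
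\[
\underbrace{O\big(\sqrt{K\epsilon}\big)}_{\text{agent's regret}}+\underbrace{O\big(\sqrt{K/T}\big)}_{\text{exploration}}.
\]
There is no oracle, no limit on the agent's information, and no alignment assumption. For contracts, the constants are absolute.

Theorem \ref{T2} shows that this rate is optimal, even for a principal who sees all states and responses. In a two-action linear contracting problem, the minimax regret over long horizons is
\[
\Theta\big(\min\{\sqrt{K\epsilon},\ \epsilon^{1/3}\}\big).
\]
In the same game, mechanisms that ignore the agent's responses have constant regret.

Theorem \ref{T3} drops the restriction on the stage game. It replaces $\nabla$ by a \emph{cost of ties} $\Gamma$, and shows that no mechanism guarantees less than $\Gamma$ against all benchmarks.

Finally, a mechanism that reacts to the agent may tempt her to feign ignorance, at the price of high CIR. Proposition \ref{Pdelay} shows that the reaction can be delayed by $\epsilon T$ periods at a constant-factor cost. Theorem \ref{T4} adds a safeguard under which such manipulation leaves the principal with the payoff that CHJ guarantee, up to a vanishing error.

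\paragraph{Additional Related Work.}
The closest successor to CHJ is by Collina, Roth and Shao \cite{CRS}. They make the dependence on the number of states polynomial, and they remove the alignment assumption for linear contracts and binary-state persuasion. Their mechanisms are nonresponsive, and they assume that the agent has little information beyond the principal's. Our concessions resemble their stable policies, but must work for all beliefs at once. The concession we use for contracts appears in \cite{DRT}. Lin and Chen \cite{LC} obtain a square-root dependence on the regret of an agent without private information.

Another literature learns from agents who best respond exactly in each period. Examples concern pricing \cite{KL}, contracts \cite{Zhu,PBC}, and persuasion of a receiver with a fixed private signal \cite{VT}. There, a trial reveals the counterfactual directly. Our lower bound uses an equal-revenue distribution, as in \cite{KL}. The use of delay against discounting agents follows \cite{HLNW}.

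Our bandit algorithm uses the regularizer of \cite{AB,ZS}. The idea of cancelling amplified errors by favoring arms that have become rare is taken from \cite{ALNS,Jin}; see \cite{DG} for recent bounds under strong corruptions. Corruption models bound the total \emph{absolute} error in the feedback. In our problem that total can be linear in $T$.

\paragraph{Organization.}
Sections \ref{S2}--\ref{S4} set up the model. Section \ref{S5} gives the mechanism and its regret bound, and section \ref{S6} the matching lower bound. Section \ref{S7} treats arbitrary stage games, section \ref{S8} treats forward-looking agents, and section \ref{S9} concludes. Appendix \ref{A} checks the special cases, appendix \ref{B} shows that the behavioral assumption can be met, and appendices \ref{C} and \ref{D} contain the remaining proofs.

\section{Stage Game}\label{S2}

The principal (he) picks a policy $p\in\cP$. The agent (she) sees it and picks a response $r\in\cR$. In state $y\in\cY$ she receives $U(r,p,y)\in[0,1]$ and he receives $V(r,p,y)\in[0,1]$. The following holds throughout.

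\begin{assume}[Regularity]
The sets $\cY$ and $\cR$ are finite, $\cP$ is a compact metric space, and $U$ and $V$ are $\Lambda$-Lipschitz in $p$.
\end{assume}

CHJ also allow compact response spaces, which they discretize. Both of their applications have finitely many responses.

For $\pi\in\mathbb{R}_+^{\cY}$, write $U(r,p,\pi)=\sum_y\pi(y)U(r,p,y)$, and likewise for $V$. The \emph{shortfall} of response $r$ is
\[
\rho(r,p,\pi)=\max_{r'\in\cR}U(r',p,\pi)-U(r,p,\pi)\ \ge 0 .
\]
The next definition describes a concession of size $\delta$ that settles near-ties in the principal's favor, whatever the agent believes.

\begin{defn}[Securing Path]
Let $\kappa\ge1$ and $\xi\ge0$. A map $q:(0,1]\to\cP$ \emph{$(\kappa,\xi)$-secures} the policy $p$ if, for all $\delta\in(0,1]$, $\pi\in\Delta(\cY)$ and $r,s\in\cR$,
\begin{equation}\label{secure}
V(s,p,\pi)-V(r,q(\delta),\pi)\le\xi+\delta+\frac{\kappa}{\delta}\Big(\rho(s,p,\pi)+\rho(r,q(\delta),\pi)\Big).
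\end{equation}
\end{defn}

\begin{prop}[Special Cases]\label{Pcases}
The following hold in the games defined in appendix \ref{A}.
\begin{enumerate}
\item In contract design, every contract has a $(1,0)$-securing path.
\item For linear contracts, the path $\bar p+\delta(1-\bar p)$ $(1,\xi)$-secures every share $p\in[\bar p-\xi,\bar p]$.
\item In monotone persuasion, every policy that leaves some message unused has a $(\kappa,0)$-securing path, where $\kappa$ depends only on the receiver's utility. In the running example, $\kappa=6$.
\end{enumerate}
\end{prop}

\section{Repeated Game}\label{S3}

In each period $t=1,\dots,T$ the principal makes an \emph{announcement} $a_t$. It consists of a policy $p_t$ and a payoff-irrelevant label from a countably infinite set. (Remark \ref{Rlabels} explains how to do without labels.) The agent's \emph{learner} picks $r_t$ as a function of $a_{1:t}$, $r_{1:t-1}$ and $y_{1:t-1}$. The principal earns $v_t=V(r_t,p_t,y_t)$. A \emph{mechanism} picks $a_t$ using the history and private coins. It is \emph{nonresponsive} if it ignores the agent's responses.

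The state sequence and the learner are arbitrary. In particular, the learner may have any amount of knowledge of future states built into it. We allow the two to be random and correlated, as long as they are independent of the principal's coins. We condition on them when convenient, and the learner is then deterministic.

The \emph{benchmark} $\cP_0$ is a finite set of policies, each with a fixed label. For $p\in\cP_0$, let $s^p_t$ be the same learner's response in period $t$ of the run in which $p$ is announced in every period.

\begin{defn}[Principal's Regret]
$\displaystyle \PR=\max_{p\in\cP_0}\frac1T\sum_{t=1}^T\big(V(s^p_t,p,y_t)-v_t\big)$.
\end{defn}

\section{Behavioral Assumptions}\label{S4}

The \emph{contextual regret} of a run $(p_t,r_t)_{t\le T}$, given contexts $I_{1:T}$, is
\[
\max_h\frac1T\sum_{t=1}^T\big(U(h(I_t),p_t,y_t)-U(r_t,p_t,y_t)\big),
\]
where $h$ maps contexts to responses. Refining the contexts cannot decrease it.

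\begin{defn}[Counterfactual Internal Regret]
\leavevmode
\begin{enumerate}
\item Fix a finite partition of the announcements. The \emph{full CIR} is the largest contextual regret among the actual run and the $|\cP_0|$ benchmark runs, with context $\big(\text{cell of }a_t,\ r_t,\ (s^p_t)_{p\in\cP_0}\big)$.
\item The \emph{pairwise CIR} is the largest contextual regret, over $p\in\cP_0$, of the actual run and the run of $p$, with context $(a_t,r_t,s^p_t)$.
\end{enumerate}
\end{defn}

The first notion is that of CHJ. If the partition separates the announcements in use, the second is no larger, and it has only $|\cR|^2$ contexts per announcement. Our upper bounds use the pairwise notion, denoted $\CIR$. Our lower bounds hold for the full notion.

\begin{assume}[$\epsilon$-Bounded CIR]\label{ACIR}
$\Pr[\CIR>\epsilon]\le\epsilon$.
\end{assume}

This is assumption 3 of CHJ, weakened to allow a small failure probability. Like theirs, it concerns only the states that occur. Appendix \ref{B} shows that it can be met on every state sequence, and that Bayesian agents with arbitrary private signals meet it.

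We will use the assumption in the following form. Fix $p\in\cP_0$. On the set $S$ of periods sharing a context $(a_t,r_t,s^p_t)$, the policy $q$ and the responses $r$ and $s$ are constant. Let $\pi_S\in\mathbb{R}_+^{\cY}$ count the states in $S$, and put $e_S=\rho(s,p,\pi_S)+\rho(r,q,\pi_S)$. Then
\begin{equation}\label{budget}
e_S\ge0\qquad\text{and}\qquad\sum_S e_S\le 2T\cdot\CIR .
\end{equation}

\section{Mechanism for an Informed Agent}\label{S5}

The mechanism takes paths $q_1,\dots,q_K$, which we call arms, and a parameter $\theta\in[\sqrt{K/T},1/3]$. Our bounds are trivial when they prescribe $\theta>1/3$, so we ignore that case. Set
\[
Z=\Big\{\frac\theta K(1+\theta)^k:k=0,1,\dots\Big\}\cap[0,1],\qquad
\delta(z)=\frac{\theta}{\sqrt{Kz}},\qquad B=\frac{2\theta T}{\sqrt K},\qquad\eta=\frac1{3B}.
\]
Note that $\delta(z)\le\sqrt\theta<1$ on $Z$.

\begin{mech}\label{M1}
Start with $L_{0,j}=0$ and $H_{0,j}=\sqrt K$ for every arm $j$. In period $t$:
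\begin{enumerate}
\item Let $x_t$ minimize $\langle x,L_{t-1}\rangle-\frac2\eta\sum_j\sqrt{x_j}$ over probability vectors $x$. Let $z_{t,j}$ be the largest element of $Z$ that is at most $(1-\theta)x_{t,j}+\theta/K$.
\item With probability $z_{t,j}$, set $j_t=j$ and announce the policy $q_j(\delta(z_{t,j}))$ with label $(j,z_{t,j})$. With the remaining probability, set $j_t=0$ and announce a fixed policy with label $0$.
\item Observe $v_t$. For each arm $j$, set
\begin{align*}
\hat\ell_{t,j}&=\frac{\one[j_t=j]}{z_{t,j}}\big(2-v_t-\delta(z_{t,j})\big),&
H_{t,j}&=\max\{H_{t-1,j},\,z_{t,j}^{-1/2}\},\\
b_{t,j}&=B(H_{t,j}-H_{t-1,j}),&
L_{t,j}&=L_{t-1,j}+\hat\ell_{t,j}-b_{t,j}.
\end{align*}
\end{enumerate}
\end{mech}

Thus an arm receives a bonus $b_{t,j}$ whenever its probability reaches a new low. The next lemma says that the principal earns each arm's estimated payoff together with a reserve $BH_{t,j}$. It makes no assumption about the agent.

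\begin{lemma}\label{Lbandit}
However the payoffs $v_t\in[0,1]$ are generated, for every arm $j$ and stopping time $\tau\le T$,
\[
\E\sum_{t\le\tau}v_t\ \ge\ \E\Big[\sum_{t\le\tau}\frac{\one[j_t=j]}{z_{t,j}}\big(v_t+\delta(z_{t,j})\big)+BH_{\tau,j}\Big]-30\,\theta T .
\]
\end{lemma}

To see what the reserve is for, suppose that arm $j$ secures the best benchmark policy. By \eqref{secure}, a unit of the agent's regret under label $(j,z)$ lowers the arm's estimate by at most
\[
\frac{\kappa}{z\,\delta(z)}=\frac{\kappa\sqrt K}{\theta}\,z^{-1/2}\le\frac{\kappa\sqrt K}{\theta}\,H_{T,j}.
\]
By \eqref{budget} she has $2\epsilon T$ such units. The reserve covers all of them once $\theta^2\ge\kappa K\epsilon$.

\begin{theorem}\label{T1}
Suppose that every $p\in\cP_0$ is $(\kappa,\xi)$-secured by one of $q_1,\dots,q_K$. Run mechanism \ref{M1} with $\theta=\sqrt{K(\kappa\epsilon+1/T)}$. Under $\epsilon$-bounded CIR (assumption \ref{ACIR}),
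\[
\E[\PR]\le\underbrace{\xi}_{\text{discretization}}+\underbrace{31\sqrt{K\big(\kappa\epsilon+1/T\big)}}_{\text{agent's regret and exploration}} .
\]
\end{theorem}

\begin{remark}
By proposition \ref{Pcases}, we may take $K=|\cP_0|$ and $\xi=0$ in contract design and monotone persuasion. In these games, vanishing regret therefore needs neither the oracle in CHJ's theorem 1 nor its exponential dependence on the number of policies. For linear contracts, take $\bar p\in\{1/K,2/K,\dots,1\}$ with $K=\lceil(\epsilon+1/T)^{-1/3}\rceil$. The regret is then $O((\epsilon+1/T)^{1/3})$ for every benchmark.
\end{remark}

\begin{remark}\label{Rlabels}
The mechanism uses $K|Z|+1=O(K\theta^{-1}\log(K/\theta))$ announcements. If $\cP$ has no isolated points, we can replace them with distinct unlabelled policies, each within distance $\varsigma$ of the original. The proof uses \eqref{secure} only for $\delta\ge\theta/\sqrt K$. So this adds at most $\Lambda\varsigma(1+2\kappa\sqrt K/\theta)$ to $\xi$, which is as small as we like. The theorem then holds under assumption 3 of CHJ, for any policy cover that separates these policies.
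\end{remark}

\section{Lower Bounds}\label{S6}

In the \emph{$n$-task game}, a policy $(i,p)\in\{1,\dots,n\}\times[0,1]$ offers the agent task $i$ and a share $p$ of its output. She works ($r=1$) at cost $1/4$, or declines ($r=0$). The state $y\in\{0,1\}^n$ lists the tasks that would succeed:
\[
V=(1-p)\,r\,y_i,\qquad U=\tfrac14+r\big(p\,y_i-\tfrac14\big).
\]
Let $|\cP_0|\le K$ and $T\ge1/\epsilon$. We can apply theorem \ref{T1} with one path per benchmark policy, or with $\lceil(n\epsilon)^{-1/3}\rceil$ paths per task. The better choice has regret $O(m)$, where
\[
m=\min\{\sqrt{K\epsilon},\ (n\epsilon)^{1/3},\ 1\},
\]
and the number of announcements is bounded independently of $T$.

For the converse, we give the agent a little extra information that matters only in one of $K$ windows of shares, each of width $w$. Using it would raise the principal's payoff by about $w$. Ignoring it costs her about $w^2$ per visit to the window. Some window is visited only $T/K$ times, so she can conceal the information as long as $w^2/K$ is below $\epsilon$.

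\begin{theorem}\label{T2}
There is an absolute constant $c>0$ such that, for all $n\ge1$, $K\ge2$ and $\epsilon\in(0,1)$, the $n$-task game has a benchmark of size at most $K$ with the following property. Fix $M$ and let $T$ be large enough. For every partition with at most $M$ cells and every mechanism, there are a deterministic state sequence and learner with $\epsilon$-bounded full CIR such that
\[
\E[\PR]\ge c\,\min\{\sqrt{K\epsilon},\ (n\epsilon)^{1/3},\ 1\}.
\]
For nonresponsive mechanisms, the same holds with lower bound $c$, already for $n=1$ and $K=2$.
\end{theorem}

Taking $n=1$ gives the rate for linear contracts stated in the introduction. Taking $n$ large shows that $\sqrt{K\epsilon}$ is optimal on the whole range $2\le K\le1/\epsilon$.

\section{Mechanism for an Arbitrary Stage Game}\label{S7}

Some games admit no concession. For instance, an agent who is indifferent among all responses may favor the principal under one policy and under no other. We now measure this obstruction exactly.

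Let $D=(D_s)_{s\in\cR}$, with $D_s\in\mathbb{R}_+^{\cY}$, be a joint distribution of the state and the response $s$ to a policy $p$. Write $V(p,D)=\sum_sV(s,p,D_s)$. An \emph{extension} of $D$ adds a response $r$ to a second policy $q$. Formally, it is an array of vectors $\omega_{sr}\in\mathbb{R}_+^{\cY}$ with $\sum_r\omega_{sr}=D_s$. For $\lambda\in[1,\infty]$, with $\infty\cdot0=0$, let
\[
W_\lambda(q\mid p,D)=\min_{\omega\text{ extends }D}\ \sum_{s,r}\Big(V(r,q,\omega_{sr})+\lambda\rho(s,p,\omega_{sr})+\lambda\rho(r,q,\omega_{sr})\Big).
\]
Call $\omega$ \emph{obedient} if all of these shortfalls are zero. Then $W_\infty$ is the worst payoff from $q$ that is consistent with a rational agent who would have answered $p$ according to $D$.

\begin{defn}[Cost of Ties]
Let
\[
\Gamma_\lambda(\pi)=\sup_{p,D}\Big(V(p,D)-\sup_{q\in\cP}W_\lambda(q\mid p,D)\Big),
\]
where $D$ has state marginal $\pi$. Let $\Gamma_\lambda=\sup_\pi\Gamma_\lambda(\pi)$. The \emph{cost of ties} is $\Gamma=\Gamma_\infty$.
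\end{defn}

The name reflects the choice $q=p$. In an obedient extension for that choice, $r$ and $s$ differ only when the agent is indifferent between them.

For comparison, we recall the quantities that CHJ define following \cite{BM}. Let $\underline\alpha_p(\pi,\bar\epsilon)$ and $\overline\beta_p(\pi,\bar\epsilon)$ be the infimum and supremum of the principal's payoff from $p$ under prior $\pi$, over all private signals and all $\bar\epsilon$-optimal strategies of the agent. Then $\nabla(\pi,\bar\epsilon)=\sup_p\overline\beta_p(\pi,\bar\epsilon)-\sup_p\underline\alpha_p(\pi,\bar\epsilon)$.

\begin{lemma}\label{Lties}
\leavevmode
\begin{enumerate}
\item $\Gamma_\lambda$ decreases to $\Gamma$ as $\lambda\to\infty$, and some pair $(p,D)$ attains $\Gamma$.
\item $\Gamma_\lambda(\pi)\le\nabla(\pi,1/\lambda)$ for all $\pi$ and all finite $\lambda$.
\item $\Gamma\ge0$, with equality if every policy has a $(\kappa,0)$-securing path.
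\end{enumerate}
\end{lemma}

The best policy $q$ now depends on $D$, which the principal never sees. He does not need to see it. By linear programming duality, $W_\lambda(q\mid p,D)$ is the average of a fixed sequence of per-period payoffs, and lemma \ref{Lbandit} lets him compete with that sequence. Let $\hat\pi_T$ be the empirical distribution of the states.

\begin{theorem}\label{T3}
\leavevmode
\begin{enumerate}
\item Let $q_1,\dots,q_K$ be a $\delta_\cP$-net of $\cP$, viewed as constant paths. Run mechanism \ref{M1} with $\theta=\sqrt{K(\epsilon+1/T)}$. For every benchmark and every finite $\lambda\ge1$, under $\epsilon$-bounded CIR,
\[
\E[\PR]\le\underbrace{\E\,\Gamma_\lambda(\hat\pi_T)}_{\text{cost of near-ties}}
+\lambda\Big(\underbrace{34\sqrt{K(\epsilon+1/T)}}_{\text{agent's regret and exploration}}+\underbrace{3\Lambda\delta_\cP}_{\text{discretization}}\Big).
\]
\item Fix $\epsilon,\iota>0$ and $M$, and let $T$ be large enough. For every partition with at most $M$ cells and every mechanism, there are a benchmark and a deterministic state sequence and learner with $\epsilon$-bounded full CIR such that $\E[\PR]\ge\Gamma-\iota$.
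\end{enumerate}
\end{theorem}

\begin{remark}
Let $\epsilon\to0$ and $T\to\infty$, then $\delta_\cP\to0$, then $\lambda\to\infty$. The two parts show that $\Gamma$ is exactly the best limiting guarantee among mechanisms that do not depend on the benchmark. The mechanism in CHJ's theorem 3 is of this kind. A mechanism tailored to the benchmark can sometimes do better, as it trivially does when $|\cP_0|=1$.
\end{remark}

\section{Mechanisms for a Forward-Looking Agent}\label{S8}

CHJ prefer nonresponsive mechanisms because the agent then has nothing to gain from incurring regret. Theorem \ref{T2} shows that vanishing regret requires giving this up. We offer two protections.

The first is delay. Cut time into blocks of length $d$. Run two copies of mechanism \ref{M1}, with disjoint labels, on alternate blocks. Each copy recomputes $x$ only at the start of its blocks. A response then has no effect on the next $d$ announcements.

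\begin{prop}[Delay]\label{Pdelay}
Under the hypotheses of theorem \ref{T1}, the delayed mechanism with $\theta=\sqrt{K(\kappa\epsilon+d/T)}$ has $\E[\PR]\le\xi+61\theta$.
\end{prop}

Appendix \ref{B} shows that, against this mechanism, a fully optimizing Bayesian agent with discount factor $\beta$ has $\epsilon$-bounded CIR once $\beta^d/(1-\beta)\le\epsilon/2$ and $T$ is large.

The second protection needs no impatience, but the principal must see states and responses. Let $\sigma^\dagger$ be any nonresponsive mechanism with finitely many policies, such as the one in CHJ's theorem 3. Let $p^\dagger_t$ be its policy in period $t$. Let $n_q$ be the number of periods with $p^\dagger_t=q$, and $\hat\pi_q$ their empirical state distribution. The informationally robust payoff of $\sigma^\dagger$ is
\[
G^\dagger=\frac1T\sum_qn_q\,\underline\alpha_q(\hat\pi_q,\bar\epsilon).
\]
For a set $S$ of periods, the principal can compute the agent's ordinary internal regret
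\[
\IR(S)=\max_h\frac1T\sum_{t\in S}\big(U(h(a_t,r_t),p_t,y_t)-U(r_t,p_t,y_t)\big).
\]

\begin{mech}\label{M2}
Run mechanism \ref{M1} with $K+1$ arms, where the extra arm announces $p^\dagger_t$ in period $t$. Let $\tau$ be the first $t$ with $\IR([1,t])>\epsilon$, or $T$ if there is none. After period $\tau$, always announce $p^\dagger_t$ with a single new label.
\end{mech}

An agent with low CIR does not trigger the switch. Any other agent must either behave as some rational informed agent would, or trigger the switch and face a nonresponsive mechanism.

\begin{theorem}\label{T4}
Run mechanism \ref{M2} with $\theta=\sqrt{(K+1)(\kappa\epsilon+1/T)}$.
\begin{enumerate}
\item Under the hypotheses of theorem \ref{T1}, $\E[\PR]\le\xi+32\theta$.
\item For every learner and every $\bar\epsilon>0$,
\[
\E\Big[\frac1T\sum_{t=1}^Tv_t\Big]\ge\E[G^\dagger]-30\theta-\frac{\theta+\E\,\IR((\tau,T])}{\bar\epsilon}.
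\]
\end{enumerate}
\end{theorem}

\begin{remark}
The second bound involves the agent's regret only in periods when her responses can no longer influence the principal. A bound on that regret has the same justification as in CHJ.
\end{remark}

\section{Conclusion}\label{S9}

An agent's private information is no obstacle to vanishing regret, provided that she uses it consistently and the principal reacts to what she does. What remains in the limit is the cost of ties. In contract design this cost is zero, and we have found the optimal rate in the agent's regret.

\paragraph{Further Work.}
Our lower bounds fix $\epsilon$ and take $T$ large. The regret that an agent can attain grows with the number of announcements. For the learners of appendix \ref{B} and a fixed game and benchmark, theorem \ref{T1} gives $\tilde O(T^{-1/5})$, and we do not know whether fewer announcements would allow a faster rate. Our mechanisms also take $\epsilon$ as an input. Finally, against a patient agent who is willing to incur high CIR, we guarantee only the robust payoff, and the best guarantee is open.

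\appendix

\section{Special Cases}\label{A}

This appendix proves proposition \ref{Pcases}. We write $q=q(\delta)$ and omit $\pi$ from the arguments. The definition of shortfall gives
\begin{equation}\label{swap}
\rho(s,p)+\rho(r,q)\ge\big(U(s,q)-U(s,p)\big)-\big(U(r,q)-U(r,p)\big).
\end{equation}

\subsection{Contract Design}

Response $r$ in state $y$ has cost $c(r,y)\in[0,1]$ and yields an outcome $o=o(r,y)$ with benefit $b(o)\in[0,1]$. A contract pays $p(o)\in[0,1]$. The normalized utilities are
\[
U=\tfrac12\big(1+p(o)-c(r,y)\big),\qquad V=\tfrac12\big(1+b(o)-p(o)\big).
\]
Let $q=(1-\delta)p+\delta b$. For every $r$,
\[
U(r,q)-U(r,p)=V(r,p)-V(r,q)=\delta\big(V(r,p)-\tfrac12\big)\le\delta .
\]
So the right side of \eqref{swap} equals $\delta(V(s,p)-V(r,p))$. Dividing by $\delta$ and adding $V(r,p)-V(r,q)\le\delta$ gives \eqref{secure} with $\kappa=1$ and $\xi=0$.

A linear contract is a share $p\in[0,1]$ of an output $f(r,y)\in[0,1]$. Here $V=(1-p)f$, and $U=pf-c(r,y)$ up to an additive constant. Let $p\in[\bar p-\xi,\bar p]$ and $q=\bar p+\delta(1-\bar p)$. Then
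\[
\delta(1-p)\le q-p\le\xi+\delta .
\]
The second inequality gives $V(r,p)-V(r,q)\le\xi+\delta$. The right side of \eqref{swap} is $(q-p)(f(s)-f(r))$. If $f(s)\ge f(r)$, the first inequality therefore gives $\delta(V(s,p)-V(r,p))\le\rho(s,p)+\rho(r,q)$. If $f(s)<f(r)$, this is trivial. Hence \eqref{secure} holds with $\kappa=1$.

\subsection{Bayesian Persuasion}

A policy sends message $m$ with probability $p(m\mid y)$. A response maps messages to a finite ordered set of actions. The utilities $U$ and $V$ are the expectations of $u(r(m),y)$ and $v(r(m),y)$, where $u$ and $v$ take values in $[0,1]$.

Call the game \emph{monotone} if $v$ is nondecreasing in the action, and there are ranks $k(y)\in\{1,\dots,\bar k\}$ and a margin $g>0$ with the following property. For any actions $a<a'$ there is a half-integer $k_0\in[\frac12,\bar k+\frac12]$ such that $u(a',y)-u(a,y)$ is at least $g$ when $k(y)>k_0$ and at most $-g$ when $k(y)<k_0$. Any two-action receiver who is not indifferent in any state has this property with $\bar k=2$. In the running example, $g=1$.

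Let $\bot$ be a message that $p$ never sends. Put $w(k)=1-\delta+\delta k/(\bar k+1)$. Let $q(m\mid y)=w(k(y))\,p(m\mid y)$ for $m\ne\bot$, and send $\bot$ otherwise. Since $w\ge1-\delta$, we have $V(r,p)-V(r,q)\le\delta$. Since $v$ is monotone,
\[
V(s,p)-V(r,p)\le\sum_{m:\,s(m)>r(m)}P_m,\qquad\text{where }P_m=\sum_y\pi(y)\,p(m\mid y).
\]
Each shortfall is a sum of nonnegative terms $\rho_m$, one per message. Fix $m\ne\bot$ with $s(m)>r(m)$. Let $\Delta(y)=u(s(m),y)-u(r(m),y)$, and let $k_0$ be its crossing point. Then
\[
\rho_m(r,q)+w(k_0)\,\rho_m(s,p)\ge\sum_y\pi(y)\,p(m\mid y)\,\Delta(y)\big(w(k(y))-w(k_0)\big)\ge\frac{g\,\delta}{2(\bar k+1)}\,P_m .
\]
As $0\le w(k_0)\le1$, summing over $m$ gives \eqref{secure} with $\kappa=2(\bar k+1)/g$ and $\xi=0$. \qed

\section{Agent's Learning Problem}\label{B}

\begin{lemma}\label{Lconc}
Consider a run whose contexts take at most $N$ values. Let $(\mathcal G_t)$ be a filtration such that $y_{t-1}$, $p_t$, $r_t$ and $I_t$ are $\mathcal G_t$-measurable, and let $\mu_t$ be the law of $y_t$ given $\mathcal G_t$. For $x>0$, the contextual regret exceeds $\frac1T\sum_t\rho(r_t,p_t,\mu_t)+x$ with probability at most $|\cR|^Ne^{-x^2T/2}$.
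\end{lemma}

\begin{proof}
For a fixed rule $h$, the increment $U(h(I_t),p_t,y_t)-U(r_t,p_t,y_t)$ lies in $[-1,1]$. Its conditional mean is at most $\rho(r_t,p_t,\mu_t)$. Apply the Azuma--Hoeffding inequality and take a union bound over $h$.
\end{proof}

\begin{prop}\label{Plearn}
Fix $\epsilon\in(0,1]$ and a mechanism with at most $M$ announcements. The bound
\[
\Pr[\CIR>\epsilon]\le 2\,|\cP_0|\,|\cR|^{M|\cR|^2}e^{-\epsilon^2T/8}
\]
holds in each of the following cases.
\begin{enumerate}
\item States and private signals follow any exogenous process, and in every run each response has shortfall at most $\epsilon/2$ under the agent's posterior.
\item The state sequence is arbitrary, and the agent uses the learner constructed below.
\end{enumerate}
\end{prop}

\begin{proof}
For part 1, apply lemma \ref{Lconc} to both runs for each $p\in\cP_0$. Let $\mathcal G_t$ be generated by the past states, the signals so far, and all coins.

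Part 2 adapts the minimax construction of unbiased forecasts (see \cite{NRRX}). Let $\gamma=\epsilon/4$. The learner draws a forecast $\mu_t$ from a finite $\gamma$-net of $\Delta(\cY)$ in $\ell_1$, and best responds to it. The forecast depends only on past forecasts and states, so it is the same in all runs.

A \emph{test} $h$ consists of a benchmark policy, one of the two runs, and a modification rule. There are at most $2|\cP_0||\cR|^{M|\cR|^2}$ tests. Let $X^h_t\in[-1,1]$ be the increment of test $h$. It is a function of $\mu_{1:t}$, $y_{1:t}$ and the principal's coins. Define
\[
\Psi_t=\E_{\text{coins}}\sum_h\exp\Big(\gamma\sum_{i\le t}X^h_i\Big),
\]
which is a function of $\mu_{1:t}$ and $y_{1:t}$ alone. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\Psi_t\le\Psi_{t-1}\big(1+\gamma^2+\gamma F_t(\mu_t,y_t)\big),
\]
where $F_t$ is an average of the $X^h_t$, over tests and coins, with weights fixed by the past.

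Because the agent best responds, $\E_{y\sim\mu}F_t(\mu,y)\le0$. So every distribution $\pi$ has a net point $\mu$ with $\E_{y\sim\pi}F_t(\mu,y)\le\gamma$. By the minimax theorem, she can draw $\mu_t$ so that $\E F_t(\mu_t,y)\le\gamma$ for every $y$. Then $\E\Psi_T\le\Psi_0e^{2\gamma^2T}$. The principal's actual coins are independent of the forecasts, so Markov's inequality gives
\[
\Pr[\CIR>\epsilon]\le\Psi_0\,e^{2\gamma^2T-\gamma\epsilon T}=\Psi_0\,e^{-\epsilon^2T/8}.\qedhere
\]
\end{proof}

Part 1 covers a Bayesian agent who maximizes $\beta$-discounted utility in each run, when the mechanism has delay $d$ and $\beta^d/(1-\beta)\le\epsilon/2$. Indeed, she could always switch to a best response in period $t$ and leave her next $d$ responses unchanged. This gains her shortfall and loses at most $\beta^d/(1-\beta)$ in later periods. So her shortfall is at most $\epsilon/2$ almost surely.

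\section{Bandit Algorithm}\label{C}

This appendix proves lemma \ref{Lbandit}. The rounding and the Cauchy--Schwarz inequality give
\begin{equation}\label{round}
z_{t,i}\ge\frac\theta K,\qquad z_{t,i}\ge\frac{1-\theta}{1+\theta}\,x_{t,i}\ge\max\{\tfrac12,\,1-2\theta\}\,x_{t,i},\qquad\sum_iz_{t,i}\,\delta(z_{t,i})\le\theta .
\end{equation}

\paragraph{One step.}
Let $\Phi(L)$ be the minimum of $\langle x,L\rangle-\frac2\eta\sum_i\sqrt{x_i}$ over the simplex. The minimizer $x$ is interior. By the first-order conditions, the objective at any $x'$ in the simplex equals
\[
\Phi(L)+\frac1\eta\sum_i\frac{(\sqrt{x'_i}-\sqrt{x_i})^2}{\sqrt{x_i}} .
\]
Let $g$ be a vector with $a_i:=\eta\sqrt{x_i}\,g_i\ge-\frac12$ for all $i$. Write $\sqrt{x'_i}=(1+u_i)\sqrt{x_i}$ and minimize over each $u_i\in\mathbb{R}$ separately:
\begin{align}
\Phi(L+g)-\Phi(L)-\langle x,g\rangle
&\ge\sum_i\frac{\sqrt{x_i}}\eta\min_{u}\big(a_i(2u+u^2)+u^2\big)\notag\\
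&=-\sum_i\frac{\sqrt{x_i}}{\eta}\cdot\frac{a_i^2}{1+a_i}\ \ge\ -2\eta\sum_ix_i^{3/2}g_i^2.\label{step}
\end{align}

\paragraph{The bonus.}
If $b_{t,i}>0$, then $x_{t,i}\le2z_{t,i}=2/H_{t,i}^2$. This has two consequences. First, $\eta\sqrt{x_{t,i}}\,b_{t,i}\le\sqrt2\,\eta B<\frac12$. Second,
\[
\sum_{t}\langle x_t,b_t\rangle\le2B\sum_{i,t}\frac{H_{t,i}-H_{t-1,i}}{H_{t,i}^2}\le2B\sum_{i,t}\Big(\frac1{H_{t-1,i}}-\frac1{H_{t,i}}\Big)\le2B\sqrt K=4\theta T .
\]
Since $\hat\ell_t\ge0$, the first consequence lets us apply \eqref{step} to $g_t=\hat\ell_t-b_t$. It also gives
\[
2\eta\, x_{t,i}^{3/2}g_{t,i}^2\le2\eta\, x_{t,i}^{3/2}\hat\ell_{t,i}^2+x_{t,i}b_{t,i}.
\]
Sum \eqref{step} over $t\le\tau$, using $\Phi(L_\tau)\le L_{\tau,j}$ and $-\Phi(0)=2\sqrt K/\eta=12\theta T$. Also use $\sum_{t\le\tau}b_{t,j}=BH_{\tau,j}-2\theta T$. The result is
\begin{equation}\label{path}
\sum_{t\le\tau}\big(\langle x_t,\hat\ell_t\rangle-\hat\ell_{t,j}\big)+BH_{\tau,j}\le22\,\theta T+2\eta\sum_{t\le\tau}\sum_ix_{t,i}^{3/2}\hat\ell_{t,i}^2 .
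\end{equation}

\paragraph{Expectations.}
Let $\E_t$ condition on the history before the draw of $j_t$. This history determines the event $\{\tau\ge t\}$. By \eqref{round} and $\theta^2\ge K/T$,
\begin{equation}\label{var}
2\eta\,\E_t\sum_ix_{t,i}^{3/2}\hat\ell_{t,i}^2\le8\eta\sum_i\frac{x_{t,i}^{3/2}}{z_{t,i}}\le16\eta\sqrt K=\frac{8K}{3\theta T}\le3\theta .
\end{equation}
Let $\bar v_i=\E_t[v_t\mid j_t=i]$. By \eqref{round}, we have $\E_tv_t\ge\sum_iz_{t,i}\bar v_i\ge\sum_ix_{t,i}\bar v_i-2\theta$ and $\sum_ix_{t,i}\delta(z_{t,i})\le2\theta$. Therefore
\[
\E_t\langle x_t,\hat\ell_t\rangle\ge2-\E_tv_t-4\theta,\qquad
\E_t\hat\ell_{t,j}=2-\E_t\Big[\frac{\one[j_t=j]}{z_{t,j}}\big(v_t+\delta(z_{t,j})\big)\Big].
\]
Taking expectations in \eqref{path} proves the lemma, since $22+3+4\le30$. \qed

\section{Omitted Proofs}\label{D}

\subsection{Proof of Theorem \ref{T1} and Proposition \ref{Pdelay}}

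Condition on the states and the learner, and let $\zeta$ be the conditional probability that $\CIR>\epsilon$. The best benchmark policy $p$ and its payoffs $u_t=V(s^p_t,p,y_t)$ are now deterministic. Let arm $j$ secure $p$, and define
\[
X=\sum_{t=1}^T\frac{\one[j_t=j]}{z_{t,j}}\big(u_t-\xi-v_t-\delta(z_{t,j})\big).
\]
Let $S$ be the set of periods of a context with label $(j,z)$. Apply \eqref{secure} to the empirical distribution on $S$ and multiply by $|S|/z$:
\[
\frac1z\sum_{t\in S}\big(u_t-\xi-v_t-\delta(z)\big)\le\frac{\kappa\, e_S}{z\,\delta(z)}\le\frac{\kappa\sqrt K}\theta\,H_{T,j}\,e_S .
\]
If $\CIR\le\epsilon$, then \eqref{budget} and $\kappa K\epsilon\le\theta^2$ give
\[
X\le\frac{2\kappa\epsilon T\sqrt K}{\theta}\,H_{T,j}\le BH_{T,j}.
\]
In any case $X\le TK/\theta$. So $\E X\le\E[BH_{T,j}]+\zeta TK/\theta$, and lemma \ref{Lbandit} yields
\begin{align*}
\E\sum_tv_t&\ge\E\sum_t\frac{\one[j_t=j]}{z_{t,j}}(u_t-\xi)-\frac{\zeta TK}\theta-30\theta T\\
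&=\sum_tu_t-\Big(\xi+\frac{\zeta K}\theta+30\theta\Big)T .
\end{align*}
Now remove the conditioning. Since $\E\zeta\le\epsilon\le\theta^2/K$, theorem \ref{T1} follows.

For proposition \ref{Pdelay}, repeat appendix \ref{C} for each copy, applying \eqref{step} once per block with $g$ summed over the block. Within a block $x$ and $z$ are constant, so only its first period carries a bonus. The square of a block's total loss estimate is at most $d$ times the sum of the squares. This multiplies $8K/(3\theta T)$ in \eqref{var} by $d$, and the product is still at most $3\theta$ because $\theta^2\ge Kd/T$. So lemma \ref{Lbandit} holds for each copy, with sums over its own periods. When $\CIR\le\epsilon$, each copy's part of $X$ is at most its own reserve. Adding the two bounds gives $\xi+61\theta$. \qed

\subsection{Proof of Theorem \ref{T2}}

\paragraph{Fixing the randomness.}
It suffices to construct random states and a random learner whose full CIR exceeds $\epsilon$ with probability $\zeta\to0$ as $T\to\infty$, uniformly over mechanisms and partitions. By Markov's inequality, the realizations that violate $\epsilon$-bounded full CIR have probability at most $\zeta/\epsilon$. Since $|\PR|\le1$, some other realization has expected regret at least $\E[\PR]-2\zeta/\epsilon$.

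\paragraph{Beliefs.}
Let $\nu$ have an atom of mass $1/3$ at $1$, density $f(\nu)=1/(\nu(4\nu-1)^2)\in[1/9,2]$ on $[1/2,1)$, and its remaining mass at $0$. Then
\[
Q(\chi):=\E\big[\nu\,\one[\nu\ge\chi]\big]=\frac{\chi}{4\chi-1}\qquad\text{for }\chi\in[\tfrac12,1].
\]
The mass on $[1/2,1]$ is at most $2Q(1/2)=1$, so this is a distribution.

Say that the agent \emph{acts on} a belief if she works exactly when it is at least $\chi(p)=1/(4p)$. Suppose that a task succeeds with probability $\nu$ and that she acts on $\nu$. The principal then expects $(1-p)Q(\chi(p))$. This equals $1/4$ if $\chi(p)\in[1/2,1]$, and it is smaller otherwise.

\paragraph{Windows.}
Let $w=m/4$ and $K'=\min\{K,\,n\lfloor2/m\rfloor\}$. Then $K'\ge2$ and $K'\ge\min\{K,n/m\}\ge m^2/\epsilon$. A \emph{window} is a set of policies $\{(i,p):a<\chi(p)\le a+w\}$ with $[a,a+w]\subseteq[1/2,1]$. Each task has room for $\lfloor2/m\rfloor$ disjoint windows, so we can choose $K'$ disjoint windows. The benchmark contains the policy with $\chi(p)=a+w$ from each.

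\paragraph{Worlds.}
There is one world for each window $k$. Let its task be $i$ and its left endpoint $a$. In every period, draw an independent copy of $\nu$ for each task. If the copy for task $i$ lies in $(a,a+w)$, replace it by $\mu\in\{a,a+w\}$ with conditional mean $\nu$. In all other cases let $\mu=\nu$. Each task succeeds independently with its probability $\mu$. The joint law of the $\nu$'s and the states is the same in all worlds.

Outside window $k$, acting on $\mu$ and acting on $\nu$ coincide. Inside it, acting on $\mu$ means working exactly when $\mu\ge a+w$. The benchmark policy has the lowest share $p$ in the window, so it is then the best policy in the window. It pays $1/4+G$, where
\[
G=(1-p)(a+w)\int_a^{a+w}f(\nu)\,\frac{\nu-a}w\,d\nu\ge\frac12\cdot\frac12\cdot\frac w{18}=\frac w{72}.
\]
Let $N=\lceil3T/(2K')\rceil$. In every run, the learner of world $k$ acts on $\nu$ before the $(N+1)$st visit to window $k$, and on $\mu$ from that visit on.

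\paragraph{The principal's regret.}
Run the mechanism against an agent who always acts on $\nu$. Some window $k$ receives at most $T/K'$ visits in expectation, hence more than $N$ visits with probability at most $2/3$. This probability is the same in world $k$, because the two processes agree until the $(N+1)$st visit is announced.

In world $k$, the mechanism therefore earns at most $T/4+\frac23G(T-N)$ in expectation. The benchmark policy of window $k$ earns $T/4+G(T-N)$. For $T\ge20$ we have $N\le4T/5$, so
\[
\E[\PR]\ge G/15\ge m/4320 .
\]

\paragraph{The agent's regret.}
In any run, her shortfall under $\mu$ is zero except in those of the first $N$ visits where $\nu\in(a,a+w)$. There it is at most $p\,|\mu-\chi(p)|\le w/2$. The policy is chosen independently of the current $\nu$, so the number of such periods is dominated by a binomial variable with parameters $N$ and $2w$. With probability tending to one it is at most $4wN$. For $T\ge2K'$, her average shortfall is then at most
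\[
\frac{2w^2N}T\le\frac{4w^2}{K'}\le\frac\epsilon4 .
\]
Apply lemma \ref{Lconc} to each run, with $\mathcal G_t$ generated by the principal's coins, the past states and all beliefs so far. There are at most $2^{K+1}M$ contexts, so $\zeta\to0$.

\paragraph{Nonresponsive mechanisms.}
Take $n=1$, two windows of width $w=1/4$, and $N=0$. All shortfalls are now zero. The policy sequence has the same law in both worlds, so some window $k$ receives at most $T/2$ visits in expectation. In world $k$, $\E[\PR]\ge G/2\ge1/576$. \qed

\subsection{Proof of Lemma \ref{Lties}}

\paragraph{Part 1.}
Fix $p$, $q$ and $D$. The value $W_\lambda$ is nondecreasing in $\lambda$ and at most $W_\infty$. If its limit $c$ is finite, the minimizers have total shortfall at most $c/\lambda$. Any limit point of them is obedient and pays at most $c$. Hence $W_\lambda\uparrow W_\infty$. It follows that
\[
F_\lambda(p,D):=V(p,D)-\sup_qW_\lambda(q\mid p,D)\ \downarrow\ F_\infty(p,D).
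\]
Write an extension as $D$ times a kernel from $(y,s)$ to $r$. Kernels and policies range over fixed compact sets, so $F_\lambda$ is continuous for finite $\lambda$. Let $\Gamma'=\lim_\lambda\Gamma_\lambda\ge\Gamma$. The sets $\{F_\lambda\ge\Gamma'\}$ are nonempty, compact and nested. A common point has $F_\infty\ge\Gamma'$. So $\Gamma=\Gamma'$, and this point attains it.

\paragraph{Part 2.}
Fix $p$, $q$ and $D$, and let $\omega$ attain $W_\lambda(q\mid p,D)$. If its total shortfall exceeds $1/\lambda$, then $V(p,D)-W_\lambda<0\le\nabla(\pi,1/\lambda)$. Otherwise, view $(s,r)$ as a private signal. Then $s$ is a $1/\lambda$-optimal strategy against $p$, and $r$ is one against $q$. So
\[
V(p,D)-W_\lambda\le\overline\beta_p(\pi,1/\lambda)-\underline\alpha_q(\pi,1/\lambda).
\]
Take the infimum over $q$.

\paragraph{Part 3.}
Fix a state $y$. Let $(p,s)$ maximize $V(s,p,y)$ over the compact set of pairs in which $s$ is a best response to $p$ in state $y$. For $D$ the point mass at $(y,s)$, every $q$ has $W_\infty(q\mid p,D)\le V(s,p,y)$. So $\Gamma\ge0$. If a path $q$ $(\kappa,0)$-secures $p$, then summing \eqref{secure} over an obedient extension gives $W_\infty(q(\delta)\mid p,D)\ge V(p,D)-\delta$. Let $\delta\to0$. \qed

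\subsection{Proof of Theorem \ref{T3}}

\paragraph{Part 1.}
Condition on the states and the learner. Let $p$ be the best benchmark policy, and let $D$ be the empirical distribution of $(y_t,s^p_t)$. The map $q\mapsto W_\lambda(q\mid p,D)$ is $(1+2\lambda)\Lambda$-Lipschitz. So some arm $j$ has
\[
W_\lambda(q_j\mid p,D)\ge V(p,D)-\Gamma_\lambda(\hat\pi_T)-3\lambda\Lambda\delta_\cP .
\]
Extend the definition of $W_\lambda(q_j\mid p,\cdot)$ to all nonnegative arrays $D'$. It is the value of a feasible and bounded linear program whose only nonzero right-hand side is $D'$. An optimal dual solution at $D$ is thus a function $\phi:\cY\times\cR\to\mathbb{R}$ such that
\[
\langle\phi,D'\rangle\le W_\lambda(q_j\mid p,D')\quad\text{for all }D'\ge0,\quad\text{with equality at }D'=D .
\]
The numbers $\phi_t=\phi(y_t,s^p_t)$ are deterministic and sum to $T\,W_\lambda(q_j\mid p,D)$.

Let $A$ be the set of periods with label $(j,z)$. The counts of $(y_t,s^p_t,r_t)$ on $A$ extend the counts of $(y_t,s^p_t)$ on $A$. Hence
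\[
\sum_{t\in A}v_t+\lambda\sum_{S\subseteq A}e_S\ge\sum_{t\in A}\phi_t,
\]
where $S$ ranges over contexts. Divide by $z\ge\theta/K$, sum over $z$, use \eqref{budget}, and take expectations:
\[
\E\sum_t\frac{\one[j_t=j]}{z_{t,j}}\,v_t\ge T\,W_\lambda(q_j\mid p,D)-\frac{2\lambda KT}\theta\,\E[\CIR].
\]
Apply lemma \ref{Lbandit} and remove the conditioning. Assumption \ref{ACIR} gives $\E[\CIR]\le2\epsilon\le2\theta^2/K$. Since $30\theta+4\lambda\theta\le34\lambda\theta$, the bound follows.

\paragraph{Part 2.}
Let $(p,D)$ attain $\Gamma$. Take a finite net $\{q_j\}$ of radius $\varsigma$, where $\Lambda\varsigma\le\min\{\epsilon/4,\iota/2\}$. For each $j$, choose an extension $\omega^j$ of $D$ that is obedient for $(p,q_j)$ and pays at most $V(p,D)-\Gamma$. The law of the first announcement depends only on the mechanism. So we can give $p$ a label such that this announcement is made in period 1 with probability at most $1/T$. Let $\cP_0=\{p\}$, with that label.

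Independently across periods, draw $(y_t,s_t)\sim D$ and, for each $j$, draw $r^j_t\sim\omega^j(\cdot\mid y_t,s_t)$. If the first announcement is that of the benchmark, the learner responds $s_t$ in every period. Otherwise she responds $r^j_t$, where $q_j$ is a net point nearest to $p_t$.

The benchmark earns $V(p,D)$ per period in expectation. Condition on the event that the mechanism's first announcement is not that of the benchmark. Given the past and $p_t$, the triple $(y_t,s_t,r_t)$ then has law $\omega^j$. So the mechanism earns at most $V(p,D)-\Gamma+\Lambda\varsigma$ per period. Overall,
\[
\E[\PR]\ge\Gamma-\iota/2-1/T .
\]
On the same event, let $\mathcal G_t$ be generated by the principal's coins, all earlier draws, $s_t$ and $r_t$. The conditional law of $y_t$ is proportional to $\omega^j_{s_tr_t}$. By obedience, the shortfall of $s_t$ is zero and that of $r_t$ is at most $2\Lambda\varsigma\le\epsilon/2$. By lemma \ref{Lconc}, the full CIR exceeds $\epsilon$ with probability tending to zero. Fix the randomness as in the proof of theorem \ref{T2}. \qed

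\subsection{Proof of Theorem \ref{T4}}

\paragraph{Part 1.}
No announcement is used both up to and after period $\tau$, and every context contributes nonnegative regret. So $\CIR\ge\IR([1,\tau])$, and $\CIR\le\epsilon$ implies $\tau=T$. Repeat the proof of theorem \ref{T1} with $K+1$ arms and with all sums stopped at $\tau$. Payoffs after $\tau$ are nonnegative. The only new loss is $\E\sum_{t>\tau}u_t\le\epsilon T\le\theta T$.

\paragraph{Part 2.}
Condition on the states, the learner and the coins of $\sigma^\dagger$, so that $p^\dagger_{1:T}$ is deterministic. For $\pi\in\mathbb{R}_+^{\cY}$, let
\[
A_q(\pi)=\min\Big\{\sum_r\Big(V(r,q,\omega_r)+\frac{\rho(r,q,\omega_r)}{\bar\epsilon}\Big):\ \omega_r\in\mathbb{R}_+^{\cY},\ \sum_r\omega_r=\pi\Big\}.
\]
If $\pi$ is a distribution, then $A_q(\pi)\ge\underline\alpha_q(\pi,\bar\epsilon)$. Indeed, either the penalty exceeds $1$, or following the signal $r$ is $\bar\epsilon$-optimal. By duality, as above, there is $\phi_q:\cY\to\mathbb{R}$ with $\langle\phi_q,\cdot\rangle\le A_q$ and equality at $\hat\pi_q$. Put $\phi_t=\phi_{p^\dagger_t}(y_t)$, so that $\sum_t\phi_t\ge TG^\dagger$.

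Let $S$ be the set of periods of one announcement, made either by the extra arm or after $\tau$. The definition of $A_q$ gives
\[
\sum_{t\in S}v_t\ge\sum_{t\in S}\phi_t-T\,\IR(S)/\bar\epsilon .
\]
One period raises the internal regret by at most $1/T$, so $\IR([1,\tau])\le\epsilon+1/T\le\theta^2/(K+1)$. For the extra arm, divide the display by $z\ge\theta/(K+1)$, sum over its announcements, and apply lemma \ref{Lbandit}:
\[
\E\sum_{t\le\tau}v_t\ge\E\sum_{t\le\tau}\phi_t-\frac{\theta T}{\bar\epsilon}-30\theta T .
\]
For the remaining periods, the same display gives $\sum_{t>\tau}v_t\ge\sum_{t>\tau}\phi_t-T\,\IR((\tau,T])/\bar\epsilon$. Add the two bounds and remove the conditioning. \qed

\end{document}
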